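# Learning and Computing Equilibria of Atomic Splittable Congestion Games with Convex Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study games in which finitely many players split their demands over shared resources with convex, player-specific costs. Each strategy set is a polymatroid base polytope, with routing on parallel links as the basic example. These games are not monotone, and even on parallel links the known high-precision algorithms for general convex costs are exponential in the number of players or of links. We propose smoothed scaled gradient descent (SSGD), an uncoupled rule in which a player divides each marginal cost by the slope of the corresponding resource cost. This scaling yields a sign inequality for the resource loads, which makes their $\ell_1$ distance to equilibrium decrease. We deduce that the equilibrium is unique for all polymatroids and that SSGD converges to it from every initial profile. Under a curvature bound that all convex increasing polynomials satisfy, the convergence is linear. This gives a polynomial-time algorithm for polynomial costs of any degree. For parallel links with common costs, a second algorithm computes the equilibrium in polynomial time for general smooth convex costs.

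## 1 Introduction

Freight carriers, network operators and data-center tenants control enough traffic to affect the congestion they experience. Atomic splittable congestion games model this situation: each player divides a demand among resources and pays a load-dependent cost on each [1, 2]. Orda, Rom and Shimkin [1] proved in 1993 that the equilibrium on parallel links is unique. They also proved that alternating best responses converge for two players and two links, and left larger systems open.

Finding the equilibrium has proved much harder than showing that it is unique. Harks and Timmermans [3] gave a polynomial-time algorithm for parallel links with player-specific *affine* costs. For convex costs common to all players, Bhaskar and Lolakapuri [4] gave two algorithms, one exponential in the number of players and one exponential in the number of links. For polymatroid strategy sets with convex costs, the known algorithm is pseudo-polynomial [5]. For general matroids, even uniqueness was left open [6]. We therefore ask *whether players who observe only the loads can reach equilibrium quickly, and whether the equilibrium can be computed in polynomial time.*

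Our approach comes from the work of Guo, Ying, Lavaei and Shen [7] on a logit pricing duopoly. They rescale each firm's revenue derivative and multiply it by the sign of that firm's price error. The resulting sum has a definite sign [7, Lemma E.2], so a weighted $\ell_1$ distance can replace the usual Euclidean Lyapunov function. We carry this idea to congestion games, where the scaling factor is the slope of the resource cost and the signs are taken over resources. To the best of our knowledge, the following results are new.

1. *Uniqueness.* Every polymatroid game with differentiable, convex, strictly increasing costs has exactly one equilibrium. This closes the gap between base orderable and general matroids in [6].

2. *Algorithm and convergence.* SSGD converges for any number of players and resources under diminishing step-sizes. With $n$ players, total demand $D$ and polynomial costs of degree $k$, a constant step-size gives accuracy $\epsilon$ in $\mathcal O(nk^2\log(nkD/\epsilon))$ rounds. This bound depends on neither the number of resources nor the cost coefficients.

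3. *Computation.* The equilibrium can be approximated in time polynomial in the input size and $\log(1/\epsilon)$ in two settings. The first is polymatroids with player-specific polynomial costs, which extends [3] beyond affine costs and parallel links. The second is parallel links with common smooth convex costs, which removes the exponential dependence in [4].

4. *Analysis.* One inequality supplies the uniqueness proof, the Lyapunov function and an error bound that certifies the output of an algorithm.

## 2 Related literature

**Uniqueness of equilibrium.** The networks that guarantee uniqueness are studied in [8, 9]. Harks and Timmermans [6] prove uniqueness for *bidirectional flow polymatroids*, which include base orderable matroids. They also show that, with at least three players, non-matroid set systems admit isomorphic games with several equilibria. Proposition 3.1 shows that their necessary matroid condition is also sufficient.

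**Equilibrium computation.** Common affine costs admit a convex potential [2], and certain common polynomial costs of low degree make the game monotone [10]. Beyond such cases, the closest results are [3, 4, 5]. Some restriction on the strategy sets is needed, because the problem is PPAD-complete on general networks with player-specific affine costs [11].

**General convergence results for games.** Known best-response results for parallel links assume two players or affine costs [1, 12, 13]. General theorems for gradient methods use monotonicity or variational stability [14, 15], both of which fail here (Section 4). Recent work on pricing uses numerically certified Lyapunov functions [16] or diagonal dominance [17] in their place.

**Origin of the techniques.** Besides [7], we use several known ideas.

- Writing a player's action as a function of the aggregate is classical in Cournot theory [18].
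- Diagonally scaled routing updates appear in single-objective optimization [19].
- The exchange and substitution properties of polymatroids are standard [20], and were applied to integral congestion games in [21].
- The link between order preservation, conservation of mass and $\ell_1$ contraction is due to Crandall and Tartar [22]. Such contraction was used for logit dynamics of nonatomic users in [23].
- Our last algorithm is a shooting method, a device familiar from first-price auctions [24].

## 3 Problem formulation

### 3.1 Polymatroid congestion games

There are $n$ players and a set $E$ of $m$ resources. We write $x(S)=\sum_{e\in S}x_e$, and $\mathbf 1_e$ for the unit vector of resource $e$. Player $i$ has a nondecreasing submodular function $f_i$ with $f_i(\emptyset)=0$ and demand $d_i=f_i(E)>0$. Its strategy set is the base polytope

$$B_i=\{x\in\mathbb R^E:\ x(S)\le f_i(S)\ \text{for all }S\subseteq E,\ \ x(E)=d_i\}\subseteq\mathbb R^E_{\ge0}.$$

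*Parallel links* are the case $B_i=\{x\ge0:x(E)=d_i\}$. The model also covers player-specific link sets and capacities, and splitting demand over the bases of a matroid, such as the spanning trees of a graph.

Let $D=\sum_i d_i$. A profile $\mathbf x=(x_1,\dots,x_n)$ induces the load $X=\sum_i x_i\in[0,D]^E$, and player $i$ pays

$$C_i(\mathbf x)=\sum_{e\in E}x_{ie}\,c_{ie}(X_e).$$

Throughout, each $c_{ie}:[0,D]\to[0,\infty)$ is differentiable, convex and strictly increasing. Hence $c'_{ie}$ is continuous, and it is positive on $(0,D]$. The game has *curvature at most $\rho$* if the costs are twice continuously differentiable and

$$z\,c''_{ie}(z)\le\rho\,c'_{ie}(z)\qquad\text{for all } i,\ e \text{ and } z\in[0,D].\tag{1}$$

Polynomials of degree $k$ with nonnegative coefficients satisfy (1) with $\rho=k-1$. Every degree-$k$ polynomial that meets our standing assumptions satisfies it with $\rho=(k-1)^2$ (Lemma F.5).

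### 3.2 Information available to the players

A player knows its own strategy set and cost functions, and observes the load $X$ after each round. It does not see the demands, costs or individual flows of the others. The players use a common sequence of step-sizes.

### 3.3 Equilibrium

**Definition 3.1 (Nash equilibrium).** A profile $\mathbf x^\star$ is a Nash equilibrium if, for every $i$, the strategy $x_i^\star$ minimizes $C_i(\cdot,\mathbf x^\star_{-i})$ over $B_i$.

**Proposition 3.1.** *The game has exactly one Nash equilibrium $\mathbf x^\star$.*

The proof is in Appendix A. We denote the equilibrium load by $X^\star$ and measure errors by $\|\mathbf x-\mathbf x^\star\|_1=\sum_i\|x_i-x_i^\star\|_1$.

## 4 Uncoupled learning: Smoothed Scaled Gradient Descent

The marginal cost of player $i$ on resource $e$ is $c_{ie}(X_e)+x_{ie}c'_{ie}(X_e)$. Suppose the player divides it by $c'_{ie}(X_e)$, takes a unit step, and projects in the matching norm. The resulting target minimizes

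$$\langle\nabla_iC_i(\mathbf x),\,y-x_i\rangle+\frac12\sum_e c'_{ie}(X_e)(y_e-x_{ie})^2$$

over $y\in B_i$. The derivative of this objective in $y_e$ is $c_{ie}(X_e)+y_ec'_{ie}(X_e)$. The player's current flow has cancelled, so the target depends on the profile only through the load.

A small slope could make this step very long. As a safeguard, a player who considers sending more than the observed load evaluates the cost at its own flow. Define

$$K_{ie}(s,z)=c_{ie}(\max\{s,z\})+s\,c'_{ie}(\max\{s,z\}),\tag{2}$$

$$r_i(X)=\operatorname*{arg\,min}_{y\in B_i}\ \sum_e\int_0^{y_e}K_{ie}(s,X_e)\,ds,\qquad R(X)=\sum_i r_i(X).\tag{3}$$

The minimizer is unique, because convexity of $c_{ie}$ gives

$$K_{ie}(s',z)-K_{ie}(s,z)\ge(s'-s)\,c'_{ie}(s')>0\qquad\text{for } s'>s.\tag{4}$$

> **Algorithm 1: Smoothed Scaled Gradient Descent (SSGD)**
>
> **Input:** strategies $x_i^0\in B_i$ and step-sizes $\eta^t\in(0,1]$.
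>
> For $t=0,1,2,\dots$, each player $i$:
> 1. observes the load $X^t$;
> 2. computes its target $r_i(X^t)$ from (3);
> 3. plays $x_i^{t+1}=(1-\eta^t)\,x_i^t+\eta^t\,r_i(X^t)$.

Every iterate is feasible. Summing over players gives a recursion in the load alone:

$$X^{t+1}=(1-\eta^t)X^t+\eta^tR(X^t).\tag{5}$$

Two standard ways of analyzing such games do not apply.

- *Monotonicity.* Take two links with cost $z^9$ and two players with demands $2(1-\tau)$ and $2\tau$. In equilibrium both split evenly. For shifts of flow between the links, the Jacobian of the gradient field tends to a positive multiple of $\left(\begin{smallmatrix}10&9\\1&2\end{smallmatrix}\right)$ as $\tau\to0$. Its quadratic form equals $-2$ at $(1,-2)$. So for small $\tau$ the game is neither monotone nor variationally stable.
- *Contraction of best responses.* On two links with cost $z$, a best response offsets half of each rival's shift. The simultaneous best-response map has the eigenvalue $-(n-1)/2$ and is unstable for $n\ge4$.

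We use instead the following inequality, proved in Lemma F.3. With $\operatorname{sign}(0)=0$, for all $X,Y\in[0,D]^E$,

$$\sum_{e\in E}\operatorname{sign}(X_e-Y_e)\,\big(R_e(X)-R_e(Y)\big)\le0.\tag{6}$$

## 5 Convergence results

We first give two convergence theorems for SSGD and then two results on computation. The proofs are in Appendices B–E, and the supporting lemmas are in Appendix F.

**Theorem 5.1 (Global convergence).** *If $\eta^t\to0$ and $\sum_t\eta^t=\infty$, then SSGD converges to $\mathbf x^\star$ from every initial profile.*

No curvature bound is needed, and the step-sizes can be chosen without any knowledge of the game. The proof has two parts.

- **Part 1** uses (6) to show that the $\ell_1$ distance from the load to $X^\star$ tends to zero.
- **Part 2** transfers convergence from the load to each player's flow.

**Theorem 5.2 (Convergence rate).** *Suppose the curvature is at most $\rho$, and let $\eta^t\equiv\eta\le1/(1+n(1+\rho))$. Then, for all $t\ge0$,*

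$$\|X^t-X^\star\|_1\le(1-\eta)^t\|X^0-X^\star\|_1,\qquad \|\mathbf x^t-\mathbf x^\star\|_1\le2D(1+2t)(1-\eta)^t.$$

At these step-sizes the load update preserves order, and differences in total load shrink by the factor $1-\eta$. Together these facts make it an $\ell_1$ contraction. For the quartic costs $a+bz^4$ used in traffic planning, $\eta=1/(1+4n)$ works for all coefficients.

**Theorem 5.3 (Polynomial costs).** *Suppose the $c_{ie}$ are polynomials given by their lists of rational coefficients. Suppose the $f_i$ are given by value oracles with rational values whose bit length is bounded by the input size. Then a feasible profile with $\|\mathbf x-\mathbf x^\star\|_1\le\epsilon$ can be computed in time polynomial in the input size and $\log(1/\epsilon)$.*

For general convex costs, $\rho$ can be exponentially large. On parallel links with common costs, we avoid it by reducing the equilibrium conditions to one scalar equation.

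**Theorem 5.4 (General convex costs).** *Consider parallel links with rational demands and common costs $c_{ie}=c_e$. Let $\Psi\ge2$ satisfy*

$$D\le\Psi,\qquad d_i\ge1/\Psi,\qquad c_e\le\Psi,\qquad 1/\Psi\le c_e'\le\Psi,$$

*and let each $c_e'$ be $\Psi$-Lipschitz. Given oracles that evaluate $c_e$ and $c_e'$ to any requested precision, a feasible profile with $\|\mathbf x-\mathbf x^\star\|_1\le\epsilon$ can be computed in time polynomial in $n$, $m$, $\log(\Psi/\epsilon)$ and the bit length of the demands.*

**Remark 5.5 (Incentives).** In both theorems, the functions $C_i$ have a Lipschitz constant $M$ of polynomial bit length. Running the algorithm with accuracy $\epsilon/(2M)$ therefore gives a profile at which no player can save more than $\epsilon$ by deviating.

## 6 Conclusion and future work

Scaling marginal costs by resource slopes turns a non-monotone game into a dynamic on loads that contracts in $\ell_1$. This gives uniqueness for all polymatroids, a convergent uncoupled learning rule, and polynomial-time computation beyond affine costs.

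Two extensions remain open. One is to allow different step-sizes for different players, in which case the load no longer follows the closed recursion (5). The other is to compute equilibria for player-specific costs in time polynomial in $\log\rho$.

## Appendix A: More details about the equilibrium

### A.1 Connection between equilibria and fixed points

Call a family of continuous functions $K_{ie}:[0,D]^2\to\mathbb R$ *admissible* if

- $K_{ie}(s,z)$ is strictly increasing in $s$ and nondecreasing in $z$, and
- $K_{ie}(s,z)=c_{ie}(z)+s\,c'_{ie}(z)$ whenever $s\le z$.

The family (2) is admissible by (4) and convexity. Any admissible family defines maps $r_i$ and $R$ through (3). These maps are continuous, since the objective is jointly continuous and has a unique minimizer on a compact set. Outside Appendix E and Lemmas F.2–F.3, $K$ means the family (2).

Let $\mathbf x$ be a profile with load $X$. Since $x_{ie}\le X_e$, we have $\partial C_i(\mathbf x)/\partial x_{ie}=K_{ie}(x_{ie},X_e)$. Player $i$'s cost minimization and problem (3) are both convex, and they have the same gradient at $x_i$. Hence, for any admissible family,

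$$\mathbf x\text{ is an equilibrium}\iff x_i=r_i(X)\text{ for all }i.\tag{7}$$

Thus every equilibrium load is a fixed point of $R$. Conversely, every fixed point $X$ gives the equilibrium $(r_i(X))_i$.

### A.2 Proof of Proposition 3.1

The continuous map $R$ sends $[0,D]^E$ into itself, so it has a fixed point by Brouwer's theorem. If $X$ and $Y$ are both fixed points, then (6) reads $\|X-Y\|_1\le0$. The equilibrium load is therefore unique, and by (7) it determines the profile. ∎

## Appendix B: Proof of Theorem 5.1

### B.1 Proof of Part 1

Let $\tau_t=\sum_{s<t}\eta^s$. Let $X(\cdot)$ be the piecewise linear curve with $X(\tau_t)=X^t$, and put $\bar X(\tau)=X^t$ on $[\tau_t,\tau_{t+1})$. By (5), $\dot X=R(\bar X)-\bar X$ almost everywhere.

Set $\omega=\limsup_t\|X^t-X^\star\|_1$, and choose $t_j\to\infty$ along which the distance tends to $\omega$. Since $\tau_t\to\infty$, the curves $u\mapsto X(\tau_{t_j}-1+u)$ on $[0,1]$ are defined for large $j$. They are uniformly bounded and uniformly Lipschitz, so a subsequence converges uniformly to a curve $Y$.

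The corresponding shifts of $\bar X$ have the same limit, because $\eta^t\to0$. Passing to the limit in the integral equation gives $\dot Y=R(Y)-Y$.

Let $V(u)=\|Y(u)-X^\star\|_1$. Then $V(1)=\omega$ and $V(0)\le\omega$. A Lipschitz function has derivative zero almost everywhere on its zero set. Using $R(X^\star)=X^\star$ and (6), we obtain for almost every $u$

$$\dot V=\sum_e\operatorname{sign}(Y_e-X_e^\star)\big(R_e(Y)-R_e(X^\star)\big)-V\le-V.$$

Hence $\omega\le\exp(-1)\,\omega$, so $\omega=0$.

### B.2 Proof of Part 2

By Part 1, continuity and (7), the error $\delta_t=\|r_i(X^t)-x_i^\star\|_1$ tends to zero. The update rule gives

$$\|x_i^{t+1}-x_i^\star\|_1\le(1-\eta^t)\|x_i^t-x_i^\star\|_1+\eta^t\delta_t.$$

Since $\sum_t\eta^t=\infty$, iterating from any time $t_0$ shows that $\limsup_t\|x_i^t-x_i^\star\|_1\le\sup_{t\ge t_0}\delta_t$. Letting $t_0\to\infty$ completes the proof. ∎

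## Appendix C: Proof of Theorem 5.2

Write $L=1+\rho$ and $T(X)=(1-\eta)X+\eta R(X)$. The condition on the step-size is equivalent to $nL\eta\le1-\eta$.

Raise one coordinate $X_e$ by $\delta>0$ within $[0,D]^E$. By Lemma F.2, $T_g$ does not decrease for any $g\ne e$. By Lemma F.4, $T_e$ changes by at least $(1-\eta)\delta-\eta nL\delta\ge0$. So no coordinate of $T$ decreases.

The coordinates of $R$ always sum to $D$. Therefore

$$\|T(X+\delta\mathbf 1_e)-T(X)\|_1=\sum_g\big(T_g(X+\delta\mathbf 1_e)-T_g(X)\big)=(1-\eta)\delta.$$

Changing one coordinate at a time gives

$$\|T(X)-T(Y)\|_1\le(1-\eta)\|X-Y\|_1\qquad\text{on }[0,D]^E.\tag{8}$$

Taking $Y=X^\star$ proves the first bound.

Let $a_t=\|\mathbf x^t-\mathbf x^\star\|_1$, so that $\|X^0-X^\star\|_1\le a_0\le2D$. By Lemma F.4 and the first bound,

$$a_{t+1}\le(1-\eta)a_t+2nL\eta\,(1-\eta)^ta_0\le(1-\eta)a_t+2(1-\eta)^{t+1}a_0.$$

Dividing by $(1-\eta)^{t+1}$ and summing gives $a_t\le(1+2t)(1-\eta)^ta_0$. ∎

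## Appendix D: Proof of Theorem 5.3

We use the following standard consequence of the ellipsoid method [25]. Let $B$ be a rational base polytope given by a value oracle. Let $H$ be a convex function on $B$ whose values and gradients are computable in polynomial time and have bounds of polynomial bit length. Then a rational point of $B$ with value at most $\min_BH+\xi$ can be found in time polynomial in the input size and $\log(1/\xi)$.

**Computing a target.** Fix a player $i$ and a rational load $X$. The objective $H$ in (3) is separable, convex and piecewise polynomial with rational data, so this result applies. Let $r=r_i(X)$. Optimality of $r$ gives, for $y\in B_i$,

$$H(y)-H(r)\ge\sum_e\int_{r_e}^{y_e}\big(K_{ie}(s,X_e)-K_{ie}(r_e,X_e)\big)\,ds.$$

Every term on the right is nonnegative. Let $\alpha\in(0,D]$ be rational. If $|y_e-r_e|\ge2\alpha$, then by (4) the term for $e$ is at least $\alpha^2c'_{ie}(\alpha)$.

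Choose $\xi=\frac12\min_e\alpha^2c'_{ie}(\alpha)$. This is a positive rational whose bit length is polynomial in the input size and the bit length of $\alpha$. The resulting point is feasible and within $2\alpha$ of $r$ in every coordinate.

**Iterating.** Let $k$ be the largest degree. Put $L=1+(k-1)^2$ and $\eta=1/(1+nL)$. By Lemma F.5, the contraction (8) holds.

Set $\delta=\eta\epsilon/(8nL)$ and start from $\hat X^0=0$. At each step, compute $\hat X^{t+1}\in[0,D]^E$ with $\|\hat X^{t+1}-T(\hat X^t)\|_1\le\delta$. Round it to a fixed rational grid, so that bit lengths stay polynomial. By (8),

$$\|\hat X^t-X^\star\|_1\le(1-\eta)^tD+\delta/\eta.$$

For $t\ge\eta^{-1}\log(8nLD/\epsilon)$, the right side is at most $\epsilon/(4nL)$.

Output points $x_i\in B_i$ with $\|x_i-r_i(\hat X^t)\|_1\le\epsilon/(2n)$. Lemma F.4 and (7) give

$$\|\mathbf x-\mathbf x^\star\|_1\le\frac\epsilon2+2nL\cdot\frac{\epsilon}{4nL}=\epsilon.\qquad∎$$

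## Appendix E: Proof of Theorem 5.4

Since $c_e'>0$, the family $K_{ie}(s,z)=c_e(z)+s\,c_e'(z)$ is admissible. We use it in this appendix. Write $a^+=\max\{a,0\}$ and define

$$\psi_X(y)=\sum_e\frac{(y-c_e(X_e))^+}{c_e'(X_e)}.$$

The optimality conditions of (3) give

$$r_{ie}(X)=\frac{(\lambda_i-c_e(X_e))^+}{c_e'(X_e)},\qquad\text{where }\psi_X(\lambda_i)=d_i.\tag{9}$$

The function $\psi_X$ has slope at least $1/\Psi$ wherever it is positive. Hence $\lambda_i$ is unique, and it lies in $[0,2\Psi^2]$. Order the players so that $d_1\le\dots\le d_n$.

### E.1 Reduction to one equation

Fix a guess $\Lambda$ for $\sum_i\lambda_i$. For $k=1,\dots,n+1$, perform the following steps.

1. Define the nonincreasing function
$$\varphi_k(y)=\Lambda-ny+\sum_{i<k}(y-\lambda_i)^+.$$
2. For each $e$, let $X_e^k$ solve
$$z=\operatorname{Proj}_{[0,D]}\big(\varphi_k(c_e(z))/c_e'(z)\big).\tag{10}$$
3. If $k\le n$, let $\lambda_k$ solve $\psi_{X^k}(\lambda_k)=d_k$.

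The function $z\mapsto zc_e'(z)-\varphi_k(c_e(z))$ increases with slope at least $1/\Psi$. So (10) has exactly one solution. It is the zero of this function, or the appropriate endpoint of $[0,D]$ if there is no zero.

Put $g(\Lambda)=\Lambda-\sum_i\lambda_i$. We claim that

$$\|X^{n+1}-X^\star\|_1\le m\Psi\,|g(\Lambda)|.\tag{11}$$

For $k\le n$, we have $\varphi_{k+1}\ge\varphi_k$, with equality on $(-\infty,\lambda_k]$. There are two cases for a link $e$.

- If $c_e(X_e^k)\le\lambda_k$, then $X^k_e$ also solves the next instance of (10). So $X_e^{k+1}=X_e^k$.
- Otherwise $X_e^{k+1}\ge X_e^k$. So $c_e(X_e^{k+1})>\lambda_k$ as well.

In both cases, link $e$ contributes equally to $\psi_{X^k}$ and $\psi_{X^{k+1}}$ on $(-\infty,\lambda_k]$. The two functions therefore agree there.

For $k<n$, this gives $\psi_{X^{k+1}}(\lambda_k)=d_k\le d_{k+1}$, and hence $\lambda_{k+1}\ge\lambda_k$. By induction, $\psi_{X^{n+1}}(\lambda_k)=d_k$ for every $k\le n$. Thus the $\lambda_k$ are exactly the multipliers in (9) at the load $X=X^{n+1}$.

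Next, $\varphi_{n+1}(y)=g(\Lambda)+\sum_i(\lambda_i-y)^+$. By (9), equation (10) for $k=n+1$ becomes

$$X_e=\operatorname{Proj}_{[0,D]}\big(R_e(X)+g(\Lambda)/c_e'(X_e)\big).$$

Since $R_e(X)\in[0,D]$, it follows that $|X_e-R_e(X)|\le\Psi|g(\Lambda)|$. The error bound (12) in Lemma F.3 now proves (11).

### E.2 Precision and running time

For $y\in[0,2\Psi^2]$, each term of $\psi_X(y)$ is $3\Psi^5$-Lipschitz in $X_e$. Together with the slope bound on $\psi_X$, this shows that the multiplier in (9) is $3\Psi^6$-Lipschitz in $X$ for the $\ell_1$ norm. Consequently each $r_i$ has a Lipschitz constant polynomial in $m$ and $\Psi$.

Suppose that $\Lambda,\lambda_1,\dots,\lambda_{k-1}$ are perturbed by a total amount $\theta$. Then $\varphi_k$ changes by at most $\theta$, each $X_e^k$ by at most $\Psi\theta$, and $\lambda_k$ by at most $3m\Psi^7\theta$. Each stage thus multiplies the accumulated error by at most $1+3m\Psi^7$.

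It follows that there is a $\Gamma$ with $\log\Gamma=\mathcal O(n\log(m\Psi))$ and the following two properties.

- The function $g$ is $\Gamma$-Lipschitz.
- Solving every scalar equation to accuracy $\delta/\Gamma$ computes $g(\Lambda)$ and $X^{n+1}$ to accuracy $\delta$.

Each scalar equation is solved by bisection. The slope bounds and $d_k\ge1/\Psi$ ensure that polynomially many bits of oracle precision suffice.

Finally, $g(0)\le0\le g(2n\Psi^2)$. Bisect this interval, evaluating $g$ to accuracy $\delta$, and stop if a computed value has modulus at most $\delta$. At every other step the computed sign is correct. After $\mathcal O(\log(n\Psi^2\Gamma/\delta))$ steps we have a value $\Lambda$ with $|g(\Lambda)|\le2\delta$.

By (11), the computed load is within $(2m\Psi+1)\delta$ of $X^\star$. Evaluate (9) at that load, and round to nonnegative rationals with sums $d_i$. Since $x_i^\star=r_i(X^\star)$, taking $\delta=\epsilon/\operatorname{poly}(n,m,\Psi)$ gives the required accuracy. ∎

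## Appendix F: Supporting lemmas

The first lemma is the standard exchange property [20]. We include its short proof.

**Lemma F.1 (Exchange).** *Let $x,y\in B_i$ with $x_e>y_e$. There is a resource $g$ with $x_g<y_g$ such that $x-\tau(\mathbf 1_e-\mathbf 1_g)$ and $y+\tau(\mathbf 1_e-\mathbf 1_g)$ lie in $B_i$ for all small $\tau>0$.*

*Proof.* Call $S$ tight for $x$ if $x(S)=f_i(S)$. By submodularity, tight sets are closed under union and intersection. Let $A$ be the largest set that is tight for $x$ and avoids $e$. Let $A'$ be the smallest set that is tight for $y$ and contains $e$. Then

$$x(A'\setminus A)\le f_i(A\cup A')-f_i(A)\le f_i(A')-f_i(A\cap A')\le y(A'\setminus A).$$

Since $e\in A'\setminus A$ and $x_e>y_e$, some $g\in A'\setminus A$ has $x_g<y_g$. No set tight for $x$ contains $g$ without $e$, and no set tight for $y$ contains $e$ without $g$. Both small moves are therefore feasible. ∎

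**Lemma F.2 (Substitution).** *For any admissible family, if $X\ge Y$ and $X_e=Y_e$, then $r_{ie}(X)\ge r_{ie}(Y)$.*

*Proof.* Let $x=r_i(X)$ and $y=r_i(Y)$, and suppose $y_e>x_e$. By Lemma F.1, there is $g$ with $y_g<x_g$ such that $y$ can move flow from $e$ to $g$ and $x$ can move flow from $g$ to $e$. Neither move improves the respective objective. Hence

$$K_{ie}(x_e,X_e)\ge K_{ig}(x_g,X_g)>K_{ig}(y_g,Y_g)\ge K_{ie}(y_e,Y_e)>K_{ie}(x_e,X_e),$$

a contradiction. ∎

**Lemma F.3 (Sign inequality).** *For any admissible family, (6) holds. Moreover, if $X^\star$ is a fixed point of $R$, then for all $X\in[0,D]^E$,*

$$\|X-X^\star\|_1\le\|X-R(X)\|_1.\tag{12}$$

*Proof.* Let $S=\{e:X_e>Y_e\}$, and let $Z$ be the coordinatewise maximum of $X$ and $Y$.

Since $Z\ge X$ with equality on $S$, Lemma F.2 gives $R(X)(S)\le R(Z)(S)$. Since $Z\ge Y$ with equality off $S$, it also gives $R(Z)(E\setminus S)\ge R(Y)(E\setminus S)$. The total is always $D$, so $R(Z)(S)\le R(Y)(S)$. Therefore

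$$R(X)(S)\le R(Y)(S).$$

Exchanging $X$ and $Y$ gives the reverse inequality on $\{e:X_e<Y_e\}$. The two inequalities together give (6).

Taking $Y=X^\star$ in (6) yields

$$\|X-X^\star\|_1\le\sum_e\operatorname{sign}(X_e-X_e^\star)\big(X_e-R_e(X)\big),$$

which implies (12). ∎

**Lemma F.4 (Sensitivity).** *Assume (1), use the family (2), and put $L=1+\rho$. If $\delta>0$ and both $X$ and $X+\delta\mathbf 1_e$ lie in $[0,D]^E$, then*

$$0\le r_{ie}(X)-r_{ie}(X+\delta\mathbf 1_e)\le L\delta.$$

*Consequently, $\|r_i(X)-r_i(Y)\|_1\le2L\|X-Y\|_1$ for all $X,Y\in[0,D]^E$.*

*Proof.* We first show that

$$K_{ie}(s,z+\delta)\le K_{ie}(s+L\delta,z)\tag{13}$$

whenever the arguments lie in $[0,D]$. Move from the point on the right to the point on the left with velocity $(-L,1)$. The path crosses the diagonal at most once.

- At a point $(u,w)$ of the path with $u>w$, the function equals $c_{ie}(u)+uc_{ie}'(u)$. This decreases along the path.
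- At a point with $u<w$, its derivative along the path is
$$(1-L)\,c'_{ie}(w)+u\,c''_{ie}(w)\le-\rho\,c_{ie}'(w)+w\,c_{ie}''(w)\le0.$$

This proves (13).

Now let $x=r_i(X)$ and $y=r_i(X+\delta\mathbf 1_e)$. By Lemma F.2, $y_g\ge x_g$ for all $g\ne e$. Hence $x_e\ge y_e$ and $\|x-y\|_1=2(x_e-y_e)$.

Suppose $x_e>y_e+L\delta$, and take $g$ from Lemma F.1. Optimality of $x$ and $y$, together with (13), gives

$$K_{ie}(x_e,X_e)\le K_{ig}(x_g,X_g)<K_{ig}(y_g,X_g)\le K_{ie}(y_e,X_e+\delta)\le K_{ie}(y_e+L\delta,X_e).$$

This contradicts strict monotonicity in the first argument. The Lipschitz bound follows by changing one coordinate at a time. ∎

**Lemma F.5 (Curvature of polynomials).** *If $c$ is a polynomial of degree at most $k$ that is convex and nondecreasing on $[0,D]$, then $zc''(z)\le(k-1)^2c'(z)$ on $[0,D]$.*

*Proof.* The case $z=0$ is trivial. Markov's inequality [26] states that a polynomial $q$ of degree at most $j$ satisfies

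$$\max_{[0,z]}|q'|\le\frac{2j^2}{z}\max_{[0,z]}|q|.$$

Apply it to $q=c'-c'(z)/2$ with $j=k-1$. On $[0,z]$ we have $0\le c'\le c'(z)$, so $|q|\le c'(z)/2$. The claim follows. ∎

## Limitations

The learning results assume exact observation of the loads and a common step-size sequence. They describe what happens when all players use SSGD, and give no regret guarantee against arbitrary opponents. We do not decide whether the sequential best-response process of [1] converges.

For player-specific costs that are not polynomials, the number of rounds in Theorem 5.2 grows linearly with the curvature bound. Theorem 5.4 avoids this dependence only for common costs on parallel links.
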